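\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Reducibility and submodules of degenerate principal series \\ via translation functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\GL(k,\R)$, $\GL(k,\C)$, or $\GL(k,\HH)$. We determine exactly when the representation induced from an arbitrary irreducible finite-dimensional representation of an arbitrary parabolic subgroup of $G$ is irreducible. For maximal parabolic subgroups, that is, for the sections of any irreducible homogeneous vector bundle on a real, complex, or quaternionic Grassmannian, we determine all submodules. The composition factors occur with multiplicity one and are indexed by noncrossing matchings, and the submodules are the order ideals of an explicit partial order on these matchings. No regularity, integrality, or stability hypothesis is imposed. The proofs use the crystal structure that translation functors define on irreducible Harish-Chandra modules.
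\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation from $K$-type methods}

Let $D$ be $\R$, $\C$, or $\HH$, and let $G=\GL(k,D)$, with maximal compact subgroup $K$. A \emph{degenerate principal series} representation of $G$ is one induced from an irreducible finite-dimensional representation of a parabolic subgroup. Colarusso, Erickson, Frohmader, and Willenbring~\cite{CEFW} gave combinatorial formulas for the branching multiplicities that govern its $K$-types, both in a stable range and for the minimal parabolic subgroup. A $K$-type decomposition is usually the first step toward two questions about the action of $G$ itself. When is the representation irreducible? When it is reducible, what are its submodules?

For line bundles on Grassmannians each $K$-type occurs at most once, and both questions can be answered by computing how the Lie algebra moves one $K$-type to the next. Howe and Lee~\cite{HL} did this over $\R$ and $\C$; see also~\cite{Go}, and~\cite{Pa} for quaternionic projective space. For bundles of higher rank, or for smaller parabolic subgroups, $K$-types generally occur with higher multiplicity, and this method no longer applies directly. In this paper we answer the first question for all degenerate principal series of $G$, and the second for all those induced from maximal parabolic subgroups.

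\subsection*{Overview of results}

We label an irreducible finite-dimensional representation $F_I$ by its infinitesimal character $I$. This is a finite set of complex numbers in one coset of $\Z$, or a pair of such sets if $D=\C$. If $D=\R$, the elements of $I$ also carry alternating signs. The degenerate principal series are the normalized induced representations $F_{I_1}\times\cdots\times F_{I_r}$.

To two parameters $I,J$ in the same coset we attach an ordered set $S(I,J)$ of colored points. For $D=\HH$ it is the symmetric difference of $I$ and $J$, with the points of $I$ black and those of $J$ white. For $D=\R$ we also adjoin an uncolored point $-\infty$ if the smallest elements of $I$ and $J$ have different signs, and an uncolored point $+\infty$ if their largest elements do. For $D=\C$ we concatenate two symmetric differences (Definition~\ref{def:S}). We call $F_I$ and $F_J$ \emph{linked} if $I$ and $J$ lie in the same coset and
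\begin{itemize}
\item for $D=\R$ or $\HH$, both colors remain after deleting the first and last points of $S(I,J)$;
\item for $D=\C$, some four points of $S(I,J)$ alternate in color.
\end{itemize}

\begin{thm}[Irreducibility criterion]\label{thm:A}
The representation $F_{I_1}\times\cdots\times F_{I_r}$ is irreducible if and only if no two of the representations $F_{I_j}$ are linked.
\end{thm}

An arc of a noncrossing perfect matching of $S(I,J)$ is \emph{inner} if it lies under another arc, and \emph{mixed} if it has one black end and one white end. The matching is \emph{admissible} if every inner arc is mixed; for $D=\C$ we require every arc to be mixed.

\begin{thm}[Submodules for maximal parabolic subgroups]\label{thm:B}
If $I$ and $J$ lie in different cosets of $\Z$, then $F_I\times F_J$ is irreducible. Otherwise the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The composition factors of $F_I\times F_J$ occur with multiplicity one, and are in bijection with the admissible matchings of $S(I,J)$.
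\item The submodules correspond to the lower order ideals of the partial order on admissible matchings generated by the following rule. For $p<u<v<q$, replacing the arcs $\{p,u\},\{v,q\}$ by $\{p,q\},\{u,v\}$ moves up if $u$ is black and down if $u$ is white.
\end{enumerate}
\end{thm}

In Section~\ref{sec:special} we realize each composition factor as the socle of an explicit induced representation, and give a recursion for its character and $K$-types. We also show that an intertwining operator between two representations of the form $F_I\times F_J$ is unique up to a scalar. For line bundles over $\R$ and $\C$ this uniqueness is due to Gourevitch and Sahi~\cite{GS}.

\subsection*{Unified approach via translation functors}

Instead of following $K$-types, we move the infinitesimal character. By results of Chuang--Rouquier~\cite{CR} and Berenstein--Kazhdan~\cite{BK}, translation functors make the irreducible Harish-Chandra modules into a crystal of type $A$. A counting argument identifies its highest weight vertices, and their multiplicities in any degenerate principal series can be read off from the Langlands classification. For two inducing factors, the crystal carries this information to every composition factor, and adjunction then determines the submodules. The use of cup diagrams to record translation functors is modeled on work on category $\mathcal O$~\cite{BFK,BS}. To pass from two factors to many, we adapt to real groups an argument of Kang--Kashiwara--Kim--Oh~\cite{KKKO}, following its $p$-adic version by Lapid--M\'inguez~\cite{LM2}.

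Several related results were known. Speh and Vogan~\cite{SV} treated reducibility for induction from discrete series, which includes the minimal parabolic subgroup. M{\oe}glin and Waldspurger~\cite{MW} gave sufficient conditions for irreducibility that apply to induction from characters. The Kazhdan--Lusztig--Vogan algorithm computes the composition factors of any single example, but it gives neither a closed rule nor the submodules, and we do not use it.

For $D=\C$, the functor of Chan and Wong~\cite{CW} sends finite-dimensional representations to ladder representations, whose products were studied in~\cite{LM1,Gu}. We therefore regard Theorems~\ref{thm:A} and~\ref{thm:B}(a) over $\C$ as essentially known. The matchings for $\C$ are those in the Rhoades--Skandera expansion of a product of two minors~\cite{RS}, and those for $\HH$ are equivalent to the maximal diagrams in the Lam--Pylyavskyy expansion of a product of two Pfaffians~\cite{LP}. To our knowledge, Theorems~\ref{thm:A} and~\ref{thm:B}(a) over $\R$ and $\HH$, and Theorem~\ref{thm:B}(b) for all three groups, were previously available only in special cases.

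\section{Preliminaries}

\subsection*{Finite-dimensional representations}

Write $G_n$ for $\GL(n,\R)$, $\GL(n,\C)$, or $\GL(n/2,\HH)$, with $n$ even in the last case. Its complexified Lie algebra is $\gl_n$, or $\gl_n\oplus\gl_n$ if $D=\C$. A \emph{module} is a Harish-Chandra module of finite length. We write $[X:L]$ for the multiplicity of $L$ as a composition factor of $X$, and say that $L$ \emph{occurs} in $X$ if it is positive. The symbol $\times$ denotes normalized induction from a block upper triangular subgroup.

An infinitesimal character of $\gl_n$ is a multiset of $n$ complex numbers, which we place on a copy of $\C$ called a \emph{line}. For $D=\C$ there are two lines, the first holomorphic and the second antiholomorphic. A point $a$ of a line is a \emph{position}, and $\omega(a)$ is its multiplicity in the infinitesimal character at hand. These multiplicities add under $\times$. Within a coset of $\Z$, we order positions by their real parts.

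The infinitesimal character of an irreducible finite-dimensional representation of $G_n$ is a set $I$ with $n$ positions on each line, all in one coset of $\Z$, and every such set occurs. Let $a_1<\cdots<a_n$ be its positions on the first line and, if $D=\C$, let $b_1<\cdots<b_n$ be those on the second. For $D=\C$ or $\HH$, the set $I$ determines the representation $F_I$.

For $D=\R$ there are two representations for each $I$, differing by the sign of the determinant. For $\eta=\pm1$, let $x_a^\eta$ be the character of $\R^\times$ with
\[
x_a^\eta(t)=t^a\quad(t>0),\qquad x_a^\eta(-1)=\eta\,(-1)^{\lfloor\operatorname{Re}a\rfloor}.
\]
Multiplication by the character $t\mapsto t$ takes $x_a^\eta$ to $x_{a+1}^\eta$. By highest weight theory, the two representations are the Langlands quotients of $x_{a_n}^{\eta_n}\times\cdots\times x_{a_1}^{\eta_1}$ with $\eta_{j+1}=-\eta_j$ for all $j$. We call $\eta_1$ the \emph{lower sign} and $\eta_n$ the \emph{upper sign}. For $D=\R$, the notation $F_I$ always includes a choice of lower sign.

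\subsection*{The Grothendieck ring}

Let $R$ be the direct sum over $n$ of the complexified Grothendieck groups of $G_n$-modules. It is a commutative ring under $\times$. By the Langlands classification, it is the polynomial ring on the irreducible essentially square-integrable representations (see~\cite{BR}). These generators are as follows.
\begin{itemize}
\item For $\R$: the characters $x_a^\eta$, and for $b-a\in\Z_{>0}$ the relative discrete series $z_{ab}$ of $\GL(2,\R)$. One has $z_{ab}=x_a^{\eta}x_b^{-\eta}-[F_{\{a,b\}}]$, where $F_{\{a,b\}}$ has lower sign $\eta$.
\item For $\C$: the characters $z_{ab}(t)=t^a\bar t^{\,b}$ with $a-b\in\Z$.
\item For $\HH$: the representations $z_{ab}=F_{\{a,b\}}$ of $\HH^\times$ with $b-a\in\Z_{>0}$.
\end{itemize}
In particular, the classes $[F_I]$ generate $R$. A monomial $\gamma$ in the generators is the class of a standard module, whose Langlands quotient we denote by $L(\gamma)$. We have $F_I=L(\gamma_I)$, where
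\[
\gamma_I=\prod_j x_{a_j}^{\eta_j}\ \ (D=\R),\qquad
\gamma_I=\prod_j z_{a_jb_j}\ \ (D=\C),\qquad
\gamma_I=\prod_j z_{a_{2j-1}a_{2j}}\ \ (D=\HH).
\]

Let $d(\gamma)$ be the sum of $(a-b)^2$ over the factors $z_{ab}$ of $\gamma$. Then
\begin{equation}\label{eq:tri}
\gamma=[L(\gamma)]+\sum_{d(\gamma')>d(\gamma)}c_{\gamma\gamma'}[L(\gamma')].
\end{equation}
Indeed, the real part of the Langlands exponent of any other composition factor of a standard module is strictly shorter than that of its Langlands quotient~\cite[Ch.~IV, \S4]{BW}. Its squared length plus $d/2$ is the squared length of the real part of the infinitesimal character, which is the same for all factors.

Call $\gamma$ and $L(\gamma)$ \emph{small} if all factors of $\gamma$ have the form $x_a^\eta$ (for $\R$), $z_{aa}$ (for $\C$), or $z_{a,a+1}$ (for $\HH$).

\begin{lemma}\label{lem:small}
If $\gamma$ is small, then $[F_{I_1}\times\cdots\times F_{I_r}:L(\gamma)]$ is $1$ if $\gamma=\gamma_{I_1}\cdots\gamma_{I_r}$, and is $0$ otherwise.
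\end{lemma}

\begin{proof}
The small monomials for $G_n$ are exactly those that minimize $d$. By~\eqref{eq:tri}, the ideal spanned by the other monomials is also the span of the irreducible classes that are not small, and $[L(\gamma')]\equiv\gamma'$ modulo this ideal for every $\gamma'$. Now multiply the congruences $[F_{I_j}]\equiv\gamma_{I_j}$.
\end{proof}

\subsection*{Translation functors}

Fix a position $a$. Let $V=\C^n$ be the natural representation of $G_n$, or its conjugate if $a$ is on the second line. For a module $X$ with a generalized infinitesimal character, let $f_aX$ be the summand of $X\otimes V$ whose infinitesimal character is obtained by moving one copy of $a$ to $a+1$. Let $e_aX$ be the summand of $X\otimes V^*$ obtained by moving one copy of $a+1$ to $a$. The functors $e_a,f_a$ are exact and adjoint to each other on both sides, and $X\otimes V$ is the sum of the $f_aX$ over the line~\cite{Ko}.

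By the Pieri rule, $f_aF_I=0$ unless $a\in I$ and $a+1\notin I$, in which case $f_a$ replaces $a$ by $a+1$ in $I$. The functor $e_a$ makes the reverse move. Both preserve the lower and upper signs. The parabolic subgroup defining $\pi\times\sigma$ stabilizes the first block of $V$, so there are exact sequences
\begin{equation}\label{eq:ses}
\begin{aligned}
&0\to f_a\pi\times\sigma\to f_a(\pi\times\sigma)\to\pi\times f_a\sigma\to0,\\
&0\to\pi\times e_a\sigma\to e_a(\pi\times\sigma)\to e_a\pi\times\sigma\to0.
\end{aligned}
\end{equation}
Hence $e_a$ and $f_a$ act on $R$ as derivations.

A \emph{window} $W$ consists of the positions $\alpha+1,\dots,\alpha+m$ on each line, which we abbreviate to $1,\dots,m$. Let $R_W\subset R$ be the subring spanned by the modules with infinitesimal character supported in $W$. The operators $e_a,f_a$ for $1\le a<m$ are the Chevalley generators of an action on $R_W$ of one copy of $\gl_m$ for each line, and the weight of an irreducible class is its infinitesimal character $\omega$. Indeed, relations among derivations can be checked on the generators $[F_I]$, which span a sum of tensor products of exterior powers of $\C^m$. In particular,
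\begin{equation}\label{eq:sl2}
e_af_a-f_ae_a=\omega(a)-\omega(a+1)\qquad\text{on classes of weight }\omega.
\end{equation}
For each $n$, the part of $R_W$ coming from $G_n$ is finite-dimensional. For irreducible $L$, let $\varepsilon_a(L)$ be the largest $h$ with $e_a^hL\neq0$.

\begin{lemma}\label{lem:crystal}
The irreducible modules supported in $W$ form a crystal, with the functions $\varepsilon_a$, which is isomorphic to the Kashiwara crystal of $R_W$. If $h=\varepsilon_a(L)$, then $e_a^h[L]/h!=[\tilde e_a^{\,h}L]$, where $\tilde e_a$ is the crystal operator.
\end{lemma}

\begin{proof}
The operator $\sum_{i,j}E_{ij}\otimes E_{ji}$ on $X\otimes V$ and the flip of $V\otimes V$ commute with both the Lie algebra and $K$. The summand $f_aX$ is the generalized eigenspace of the first operator for the eigenvalue $a+(1-n)/2$. The construction of~\cite[\S7.4]{CR}, together with~\eqref{eq:sl2}, therefore makes $(e_a,f_a)$ an $\mathfrak{sl}_2$-categorification. For irreducible $L$ we then have the following facts from~\cite[Prop.~5.20]{CR}. Each nonzero $e_a^jL$ or $f_a^jL$ has isotypic socle, and for $h=\varepsilon_a(L)$ the module $e_a^hL$ is a sum of $h!$ copies of an irreducible module $L^+$. By adjunction $L$ embeds in $f_a^hL^+$, so $L$ is determined by $h$ and $L^+$.

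Suppose $h>0$. Applying $e_a^{h-1}$ to $e_a[L]$ shows that exactly one isomorphism class $L'$ occurring in $e_aL$ has $\varepsilon_a(L')=h-1$, and that $(L')^+=L^+$. All other factors have smaller $\varepsilon_a$. The map $\tilde e_a:L\mapsto L'$ is injective, so the irreducible classes form a perfect basis in the sense of~\cite{BK}. By~\cite[Thm.~5.37]{BK}, the crystal of a perfect basis of a finite-dimensional module is isomorphic to the Kashiwara crystal of that module.
\end{proof}

A highest weight vertex of this crystal is called a \emph{seed}. The \emph{seed of $L$} is the one in the connected component of $L$. Write $[k]$ for the set of positions $1,\dots,k$ on each line.

\begin{lemma}\label{lem:seeds}
The products $F_{[k_1]}\times\cdots\times F_{[k_r]}$ are irreducible, and they are exactly the seeds. A seed determines its factors up to order, including their signs if $D=\R$.
\end{lemma}

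\begin{proof}
Such a product is killed by all $e_a$ with $1\le a<m$, so its composition factors are seeds. By Lemma~\ref{lem:small} it has exactly one small factor, counted with multiplicity, namely $L(\prod_j\gamma_{[k_j]})$. The weight $\lambda$ of this factor is the partition with columns $k_j$. For $D=\R$, the exponent of $x_k^{(-1)^{k-1}\eta}$ counts the factors with lower sign $\eta$ and $k_j\ge k$. Thus different multisets of factors give different small seeds.

We compare their number with the number of all seeds of weight $\lambda$, which is the multiplicity of that highest weight in $R_W$. With $E=\C^m$, the ring $R_W$ has the character of
\[
\Sym(E\otimes E)\ \ (D=\C),\qquad \Sym(\wedge^2E)\ \ (D=\HH),\qquad \Sym(E\oplus E\oplus\wedge^2E)\ \ (D=\R).
\]
We use the identities of Cauchy and Littlewood~\cite[\S\S I.4--I.5]{Mac}. The first module contains each pair $(\lambda,\lambda)$ once, and the second contains each $\lambda$ with even columns once; neither contains anything else. The module $\Sym(E\oplus\wedge^2E)$ contains every $\lambda$ once, so by the Pieri rule the third module contains $\lambda$ exactly $\prod_k(\lambda_k-\lambda_{k+1}+1)$ times. This is the number of ways to assign signs to the multiset of columns of $\lambda$.

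In all three cases the counts agree, so every seed is small. Each product therefore has only one composition factor.
\end{proof}

\begin{cor}\label{cor:cosets}
If $I$ and $J$ lie in different cosets of $\Z$, then $F_I\times F_J$ is irreducible.
\end{cor}

\begin{proof}
Choose windows $W\supset I$ and $W'\supset J$. Each generator of $R$ is supported in one coset, so $R_{W\cup W'}=R_W\otimes R_{W'}$. The last two proofs apply to this ring, since both counts in Lemma~\ref{lem:seeds} are multiplicative. Hence the product is irreducible when $I$ and $J$ are initial segments of their windows. In general we reach that case by applying functors $e_a$ at places where $(\omega(a),\omega(a+1))=(0,1)$. By~\eqref{eq:sl2} such a functor kills no composition factor, so it does not decrease the length.
\end{proof}

\subsection*{Cup diagrams}

From now on we work in one window. Suppose that $\omega\le2$, and call a position \emph{single} or \emph{double} if its multiplicity is $1$ or $2$. A \emph{cup diagram} on a line joins some of the single positions in pairs by noncrossing \emph{cups}. The remaining single positions are \emph{rays}, and no ray may lie under a cup.

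Cup diagrams are equivalent to semistandard tableaux with at most two columns. The second column consists of the double positions and the larger ends of the cups. The first consists of the double positions and all other single positions. The cups are recovered by matching parentheses. The column lengths are $c+s$ and $c$, where $s$ counts rays and $c$ counts double positions and cups. The usual signature rule for tableaux reads as follows.
\begin{enumerate}[label=(C\arabic*)]
\item If $(\omega(a),\omega(a+1))$ is $(0,1)$, $(1,2)$, or $(0,2)$, then $\varepsilon_a=\omega(a+1)-\omega(a)$. The operator $\tilde e_a^{\,\varepsilon_a}$ interchanges the two positions, carrying along any attached cup or ray.
\item If $a$ and $a+1$ are joined by a cup, then $\varepsilon_a=1$, and $\tilde e_a$ replaces the cup by a double position at $a$.
\item In all other cases $\varepsilon_a=0$.
\end{enumerate}

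An irreducible module is a \emph{two-column module} if its seed is $F_{[c+s]}\times F_{[c]}$, where the second factor is omitted if $c=0$. By Lemma~\ref{lem:crystal}, the modules with this seed are in bijection with the choices of one cup diagram on each line with the given $c$ and $s$.

A \emph{twofold product} is a module $F_I\times F_J$ with $I,J$ nonempty. Every composition factor of a twofold product is a two-column module. Indeed, by~\eqref{eq:ses} its seed also occurs in a twofold product, and so has $\omega\le2$.

\section{Composition factors for maximal parabolic subgroups}

In this section and the next, $X=F_I\times F_J$ is a twofold product with $I$ and $J$ in the same window.

\begin{dfn}\label{def:S}
The ordered set $S=S(I,J)$ is constructed as follows. List the single positions on the first line in increasing order, coloring those of $I$ black and those of $J$ white.
\begin{enumerate}[label=(\alph*)]
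\item If $D=\R$, adjoin an uncolored first point $-\infty$ if the lower signs of $F_I$ and $F_J$ differ, and an uncolored last point $+\infty$ if their upper signs differ.
\item If $D=\C$, continue with the single positions on the second line in \emph{decreasing} order, coloring those of $J$ black and those of $I$ white.
\item If $D=\HH$, add nothing.
\end{enumerate}
In each case $|S|$ is even. Let $\mathcal M(X)$ be the set of admissible matchings of $S$, as defined before Theorem~\ref{thm:B}.
\end{dfn}

Given a two-column module $L$ with the infinitesimal character of $X$, we complete its cups to a noncrossing perfect matching $M(L)$ of $S$. For $D=\C$, join the $t$th smallest ray on the first line to the $t$th smallest ray on the second, for each $t$. For $D=\R$ or $\HH$, list the rays and uncolored points in order, and join the first to the second, the third to the fourth, and so on.

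\begin{thm}[cf.~Theorem~\ref{thm:B}(a)]\label{thm:factors}
Every composition factor of $X$ has multiplicity one, and $L\mapsto M(L)$ is a bijection from the set of composition factors onto $\mathcal M(X)$.
\end{thm}

We write $L_M$ for the factor attached to $M$. The theorem follows from a criterion that also allows us to compare the factors of different twofold products.

\begin{prop}\label{prop:mult}
Let $L$ be a two-column module with the infinitesimal character of $X$. Let $F_{[c+s]}\times F_{[c]}$ be its seed, and let $r_1<\cdots<r_s$ be its rays on the first line. Then $[X:L]\le1$, with equality if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each cup of $L$ has one end in $I$ and the other in $J$.
\item Whenever $M(L)$ joins two rays, they lie both in $I$ or both in $J$.
\item If $D=\R$, then $F_{[c+s]}$ has the lower sign of the factor of $X$ whose parameter contains $r_1$, and $F_{[c]}$ has the lower sign of the other factor.
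\end{enumerate}
In \textup{(iii)}, the order of the signs is immaterial if $s=0$, and the condition on $F_{[c]}$ is void if $c=0$.
\end{prop}

\begin{proof}
We first reduce to the case of a seed. Suppose $h=\varepsilon_a(L)>0$. By (C1)--(C3) and~\eqref{eq:ses}, we have $e_a^{h+1}X=0$. By Lemma~\ref{lem:crystal}, it follows that $[X:L]$ is the coefficient of $[\tilde e_a^{\,h}L]$ in $e_a^h[X]/h!$.

In case (C1), this class is that of the twofold product obtained by interchanging $a$ and $a+1$ in both $I$ and $J$. In case (C2), it is zero if the ends of the cup lie in the same one of $I,J$, and then (i) fails. Otherwise it is the class of the twofold product obtained by replacing $a+1$ by $a$. In the nonzero cases, (i)--(iii) hold for the new pair if and only if they hold for $(X,L)$. Repeating this step, we may assume that $L$ is a seed.

Now there are no cups, $I\cap J=[c]$, and $r_t=c+t$. By Lemmas~\ref{lem:small} and~\ref{lem:seeds}, the multiplicity is $1$ if
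\begin{equation}\label{eq:seed}
\gamma_I\gamma_J=\gamma_{[c+s]}\gamma_{[c]},
\end{equation}
and is $0$ otherwise.

For $D=\C$, equation~\eqref{eq:seed} says that each of $I,J$ has the same positions on the two lines. This is (ii). For $D=\HH$, the numbers $c$ and $s$ are even, and~\eqref{eq:seed} says that $I$ and $J$ are unions of pairs $\{2j-1,2j\}$. This is again (ii).

For $D=\R$, agreement of the two sides at the positions up to $c+1$ is condition (iii). Given this, agreement at the remaining positions says that the signs in $\gamma_I\gamma_J$ alternate along the rays. If $r_t$ and $r_{t+1}$ lie in the same set, their signs are opposite. Otherwise they are the $i$th element of one set and the $j$th element of the other, with $i+j=2c+t+1$. The product of their signs is then $\eta\eta'(-1)^{t+1}$, where $\eta,\eta'$ are the lower signs of $F_I,F_J$. So $r_t$ and $r_{t+1}$ must lie in the same set for odd $t$ if $\eta=\eta'$, and for even $t$ if $\eta\ne\eta'$, and there is no other condition. These are exactly the pairs of rays joined in $M(L)$.
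\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
For $D=\C$, conditions (i) and (ii) say that all arcs of $M(L)$ are mixed. Every noncrossing perfect matching of $S$ comes from a unique two-column module, whose cups are the arcs with both ends on one line. This proves the theorem in that case.

Let $D=\R$ or $\HH$. Conditions (i) and (ii) say that the mixed arcs of $M(L)$ are exactly the cups of $L$. The other arcs are not inner, so $M(L)$ is admissible. Conversely, let $M$ be admissible. Its unmixed arcs are not inner, so its mixed arcs form a cup diagram whose completion is $M$. For $D=\R$, condition (iii) selects exactly one seed for this diagram. For $D=\HH$, each of $I,J$ contains an even number of rays. Since $|I|$ is even and equals $c$ plus the number of rays in $I$, both $c$ and $s$ are even, and there is again exactly one seed.
\end{proof}

For a two-column module $L$ with $c\ge1$, let $A$ and $B$ be the first and second columns of its tableau, taken on each line. Put
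\begin{equation}\label{eq:Xcirc}
X^\circ(L)=F_B\times F_A,
\end{equation}
where, for $D=\R$, the factors $F_A$ and $F_B$ have the lower signs of $F_{[c+s]}$ and $F_{[c]}$. By Proposition~\ref{prop:mult}, $L$ occurs in $X^\circ(L)$. All its rays lie in $A$.

\section{Submodules for maximal parabolic subgroups}

\begin{dfn}
Two matchings $M,M'\in\mathcal M(X)$ differ by a \emph{switch} if they agree outside four points $p<u<v<q$ of $S$, where one of them, say $M$, has the arcs $\{p,q\},\{u,v\}$ and the other has $\{p,u\},\{v,q\}$. We put $M'\prec M$ if $u$ is black, and $M\prec M'$ if $u$ is white.
\end{dfn}

\begin{thm}[cf.~Theorem~\ref{thm:B}(b)]\label{thm:lattice}
The relation $\prec$ generates a partial order on $\mathcal M(X)$. The map
\[
Z\longmapsto\{M:L_M\text{ occurs in }Z\}
\]
is an isomorphism from the lattice of submodules of $X$ onto the lattice of lower order ideals of $\mathcal M(X)$.
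\end{thm}

\begin{ex}
Let $G=\GL(4,\R)$, $I=\{1,4\}$, and $J=\{2,3\}$, so that $1,4$ are black and $2,3$ are white. If the lower signs agree, the only admissible matching is $\{1,2\}\{3,4\}$, and $X$ is irreducible. If they differ, then $S$ also contains $\pm\infty$, and there are four admissible matchings:
\begin{align*}
M_1&=\{-\infty,1\}\{2,\infty\}\{3,4\},& M_2&=\{-\infty,1\}\{2,3\}\{4,\infty\},\\
M_3&=\{-\infty,\infty\}\{1,2\}\{3,4\},& M_4&=\{-\infty,3\}\{1,2\}\{4,\infty\}.
\end{align*}
The relations are $M_1\prec M_2\prec M_4$ and $M_1\prec M_3\prec M_4$. Thus $X$ has six submodules. The factor $L_{M_2}$ has no cups and is finite-dimensional; it is neither a submodule nor a quotient.
\end{ex}

\begin{ex}
Let $G=\GL(2k,\R)$, $I=\{1,3,\dots,2k-1\}$, and $J=\{2,4,\dots,2k\}$, with different lower signs. The colors alternate, so all noncrossing perfect matchings of the $2k+2$ points are admissible. The length of $X$ is the Catalan number $\frac1{k+2}\binom{2k+2}{k+1}$.
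\end{ex}

For composition factors $L,L'$ of $X$, write $L'\le L$ if $L'$ occurs in every submodule in which $L$ occurs. Because all multiplicities are one, this is a partial order, and its lower ideals correspond to the submodules. We must show that it is generated by $\prec$.

\begin{lemma}\label{lem:transport}
Suppose that $(\omega(a),\omega(a+1))$ is $(0,1)$ or $(1,2)$, or that $a,a+1$ are single positions of opposite colors. Then $e_aX$ is a twofold product. The map $L\mapsto e_aL$ is an order isomorphism from the factors of $X$ with $e_aL\neq0$ onto the factors of $e_aX$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ses}, $e_aX$ is a twofold product and $e_a^2X=0$. The map is then a bijection by Lemma~\ref{lem:crystal}. It remains to show that every submodule $Y\subset e_aX$ has the form $e_aZ$ for some $Z\subset X$.

Let $Z$ be the image of the adjoint map $f_aY\to X$. The inclusion of $Y$ factors as $Y\to e_af_aY\to e_aX$, so $Y\subset e_aZ$. Also, $e_aZ$ is a quotient of $e_af_aY$, whose class is a multiple of $[Y]$ by~\eqref{eq:sl2}. Since all multiplicities in $e_aX$ are one, $e_aZ=Y$.
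\end{proof}

We use this lemma in two ways. In the first two cases it \emph{slides} a single position past an empty or double one, leaving the colored ordered set $S$ and all matchings unchanged. In the third case it \emph{contracts} a cup: it deletes $\{a,a+1\}$ from the matchings that contain this arc and discards the other matchings. Call a cup \emph{short} if its ends are neighbors in $S$. By slides and their inverses, any short cup can be put in the form $\{a,a+1\}$. Hence we can contract a short cup common to $M$ and $M'$ without changing how $L_M$ and $L_{M'}$ compare.

Now suppose that $a,a+1$ are single positions of opposite colors, and put $\theta=f_ae_a$. If a matching $M'$ does not contain $\{a,a+1\}$, let $\tau M'$ be the noncrossing matching obtained by joining $a$ to $a+1$ and joining their former partners to each other.

\begin{lemma}\label{lem:wall}
Let $M,M'\in\mathcal M(X)$ with $\{a,a+1\}\notin M'$. If $L_{M'}$ occurs in $\theta L_M$, then $M=\tau M'$.
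\end{lemma}

\begin{proof}
Since $e_aL_M\ne0$, the pair $\{a,a+1\}$ is a cup of $L_M$. Let $Y$ be any twofold product in which $L_M$ occurs. It has the same single positions as $X$, possibly colored differently, and $a,a+1$ have opposite colors in $Y$. Let $Y^*$ be obtained by reversing these two colors. By~\eqref{eq:ses} we have $[\theta Y]=[Y]+[Y^*]$, so
\begin{equation}\label{eq:test}
L_{M'}\text{ occurs in }Y\text{ or in }Y^*.
\end{equation}
Put $N=\tau M'$. Colors below refer to $X$ unless stated otherwise.

\emph{Step 1: every mixed arc of $M$ belongs to $N$.} Let $\{p,q\}\ne\{a,a+1\}$ be such an arc. Form $Y$ from $X$ by reversing the colors of $p$ and $q$, keeping the lower signs. By Proposition~\ref{prop:mult}, $L_M$ occurs in $Y$. By~\eqref{eq:test}, $L_{M'}$ occurs both in $X$ and in the product obtained by reversing the colors on $T$, where $T$ is $\{p,q\}$ or $\{p,q,a,a+1\}$.

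We claim that each arc of $M'$ meets $T$ in an even number of points. For an arc with two colored ends, this follows from conditions (i) and (ii) for the two products. An arc $\{-\infty,r_1\}$ exists only if the lower signs differ, and then (iii) forces $r_1\notin T$. At most one arc remains, the one ending at $+\infty$, and the claim holds for it because $|T|$ is even.

Thus $T$ is a union of arcs of $M'$, and in either case $\{p,q\}\in N$. For $D=\C$ all arcs of $M$ are mixed, so the proof is complete. From now on let $D=\R$ or $\HH$.

\emph{Step 2: every mixed arc of $N$ belongs to $M$.} Suppose that $\{p,q\}$, with $p<q$, is an exception. By Step~1, both $p$ and $q$ are rays of $L_M$. Take $Y=X^\circ(L_M)$. In both $Y$ and $Y^*$, the points $p,q$ have the same color and $a,a+1$ have opposite colors. By~\eqref{eq:test}, all cups of $L_{M'}$ are mixed in one of these two products.

It follows that $\{p,q\}$ is not a cup of $L_{M'}$, so $p$ and $q$ are the partners of $a$ and $a+1$ in $M'$. It also follows that these two arcs of $M'$ are not both cups. In $X$, however, they are both mixed or both unmixed, since $\{p,q\}$ and $\{a,a+1\}$ are mixed. So neither is a cup. Therefore $p<a<a+1<q$ are consecutive rays of $L_{M'}$, paired as $\{p,a\},\{a+1,q\}$.

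This argument also shows that there is no other exception. Hence the cups of $L_M$ are those of $L_{M'}$ together with $\{a,a+1\}$. Pairing the remaining rays and uncolored points consecutively joins $p$ to $q$. Thus $\{p,q\}\in M$, a contradiction.

\emph{Step 3: the unmixed arcs agree.} By Steps~1 and~2, the unmixed arcs of $M$ and of $N$ cover the same points. Those of $M$ pair these points consecutively. So it suffices to show that no two unmixed arcs of $N$ are nested.

The unmixed arcs inherited from $M'$ are not inner in $M'$, so no two of them are nested. Let $\beta$ be one of them, and suppose that the new arc joining the partners of $a$ and $a+1$ is unmixed. Then one of the two removed arcs is unmixed, and hence not inner. So $a$ and $a+1$ lie outside $\beta$, on the same side. No arc of $M'$ crosses or encloses $\beta$, so their partners lie on that side too. The new arc is therefore not nested with $\beta$.
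\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We use the adjunction maps $Z\to\theta Z$ and $\theta Z\to Z$. By the triangle identities, the kernel of the first and the cokernel of the second are killed by $e_a$.

\emph{Every switch gives a relation.} First let $a,a+1$ be single positions of opposite colors, and let $M=\tau M'$, with both matchings admissible. We show that
\begin{equation}\label{eq:direction}
L_M<L_{M'}\ \text{ if }a\in J,\qquad L_{M'}<L_M\ \text{ if }a\in I.
\end{equation}

If $a\in J$, then~\eqref{eq:ses} embeds $X$ in $f_a(e_aX)$. By adjunction, no nonzero submodule of $X$ is killed by $e_a$. Hence $Z\to\theta Z$ is injective for every submodule $Z$. If $L_{M'}$ occurs in $Z$, it therefore occurs in $\theta L$ for some factor $L$ of $Z$, and $L=L_M$ by Lemma~\ref{lem:wall}.

If $a\in I$, then $X$ is a quotient of $f_a(e_aX)$, so no nonzero quotient of $X$ is killed by $e_a$. Hence $\theta Q\to Q$ is surjective for every quotient $Q=X/Z$. If $L_M$ occurs in $Z$, then it does not occur in $Q$. By Lemma~\ref{lem:wall} neither does $L_{M'}$, so $L_{M'}$ occurs in $Z$. This proves~\eqref{eq:direction}.

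Now consider any switch, with $M\ni\{p,q\},\{u,v\}$ and $M'\ni\{p,u\},\{v,q\}$. Suppose that $u$ and $v$ lie on the same line. The arcs between them are cups common to both matchings. Contract these from the inside out, and slide $\{u,v\}$ to the form $\{a,a+1\}$. On either line, $a\in I$ if and only if $u$ is black. So~\eqref{eq:direction} gives the relation prescribed by $\prec$.

If $u$ and $v$ lie on different lines, then $D=\C$ and $\{p,u\}$ is a cup on the first line. Apply the same argument to this cup, with the roles of $M$ and $M'$ exchanged. It shows that $L_{M'}$ is the larger factor if $p$ is black and the smaller if $p$ is white. Since $p$ and $u$ have opposite colors, this again agrees with $\prec$.

\emph{Every covering relation is a switch.} Suppose that one of $L_M,L_{M'}$ covers the other. Contracting a common short cup preserves this property, by Lemma~\ref{lem:transport}, and does not affect whether the matchings differ by a switch. So we may assume that they have no common short cup.

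Since $M\ne M'$, one of the two factors, say $L_M$, has a cup, and hence a short cup. Slide it to the form $\{a,a+1\}$. Then $e_aL_M\ne0$ and $e_aL_{M'}=0$. The covering relation gives a nonsplit subquotient $Q$ of $X$ whose factors are exactly $L_M$ and $L_{M'}$, and $\theta Q\cong\theta L_M$. If $L_M$ is the socle of $Q$, then $Q\to\theta Q$ is injective. If it is the head, then $\theta Q\to Q$ is surjective. In both cases $L_{M'}$ occurs in $\theta L_M$. By Lemma~\ref{lem:wall} we have $M=\tau M'$, which is a switch.
\end{proof}

\section{Irreducibility for arbitrary parabolic subgroups}

\begin{thm}[cf.~Theorem~\ref{thm:A}]\label{thm:irred}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The representation $F_{I_1}\times\cdots\times F_{I_r}$ is irreducible.
\item The representation $F_{I_i}\times F_{I_j}$ is irreducible for all $i<j$.
\item No two of the $F_{I_j}$ are linked.
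\end{enumerate}
\end{thm}

\begin{ex}
The representation $F_{\{1,6\}}\times F_{\{2,5\}}\times F_{\{3,4\}}$ of $\GL(6,\R)$ is irreducible exactly when the three lower signs agree.
\end{ex}

\begin{lemma}\label{lem:pair}
The product $F_I\times F_J$ is reducible if and only if $F_I$ and $F_J$ are linked. In particular, $F_I\times F_I$ is irreducible.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:cosets} and Theorem~\ref{thm:factors}, we must decide when $S=\{s_1<\cdots<s_{2l}\}$ has more than one admissible matching.

Let $D=\R$ or $\HH$. The matching $M_0=\{s_1,s_2\}\{s_3,s_4\}\cdots$ is admissible, and it is the only noncrossing perfect matching without inner arcs. If $s_2,\dots,s_{2l-1}$ all have one color, then no inner arc is mixed, so $M_0$ is the only admissible matching.

Suppose instead that both colors occur among these points. If some $s_{2j},s_{2j+1}$ have opposite colors, replace the arcs of $M_0$ on $s_{2j-1},\dots,s_{2j+2}$ by two nested arcs. Otherwise there is a $j$ for which $s_{2j},s_{2j+1}$ have one color and $s_{2j+2},s_{2j+3}$ have the other. In that case replace the arcs on $s_{2j-1},\dots,s_{2j+4}$ by three nested arcs. Either way we obtain a second admissible matching.

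Let $D=\C$, and arrange $S$ on a circle. The two colors are equally frequent, so an admissible matching exists: repeatedly join and remove two neighbors of opposite colors. If no four points alternate, there are at most two monochromatic blocks, and the matching is unique. Otherwise there are at least four blocks. If some block is a single point, that point can be joined to either neighbor, and both choices extend to admissible matchings. If every block has at least two points, join and remove two neighbors of opposite colors. This preserves the number of blocks, so induction gives two matchings.
\end{proof}

For the rest of this section we work with smooth Casselman--Wallach globalizations, whose closed invariant subspaces correspond to submodules~\cite[Ch.~11]{Wa}. Let $\nu$ be the absolute value of the determinant on the natural representation. For irreducible $\sigma$ and $\pi$, the standard intertwining integral
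\[
\mathcal J_{\sigma,\pi}(\zeta):\sigma\nu^\zeta\times\pi\longrightarrow\pi\times\sigma\nu^\zeta
\]
converges for large $\operatorname{Re}\zeta$. In the compact picture it continues to a nonzero meromorphic family of continuous operators; see~\cite{VW} and~\cite[\S10.1]{Wa}. Its leading Laurent coefficient at $\zeta=0$ is a nonzero intertwining operator $\rho_{\sigma,\pi}:\sigma\times\pi\to\pi\times\sigma$.

The next proof follows the strategy of~\cite{KKKO} and~\cite{LM2}.

\begin{prop}\label{prop:socle}
Let $\pi$ and $\sigma$ be irreducible, with $\pi$ finite-dimensional. Every nonzero subrepresentation of $\pi\times\sigma$ contains the image of $\rho_{\sigma,\pi}$. Consequently $\pi\times\sigma$ has a unique irreducible subrepresentation and a unique irreducible quotient.
\end{prop}

\begin{proof}
Let $0\ne Y\subset\pi\times\sigma$ be closed and invariant, and put $Z=\rho_{\sigma,\pi}^{-1}(Y)$. For large $\operatorname{Re}\zeta$, Fubini's theorem factors the intertwining integral for the pair $(\pi\times\sigma,\pi)$ as
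\[
(\mathcal J_{\pi,\pi}(\zeta)\times1)\circ(1\times\mathcal J_{\sigma,\pi}(\zeta)).
\]
This integral maps $Y\nu^\zeta\times\pi$ into $\pi\times Y\nu^\zeta$. In the compact picture these closed subspaces do not depend on $\zeta$, so every Laurent coefficient has the same property. By Lemma~\ref{lem:pair}, $\rho_{\pi,\pi}$ is a nonzero scalar. Hence $1\times\rho_{\sigma,\pi}$ maps $Y\times\pi$ into $\pi\times Y$. Equivalently,
\begin{equation}\label{eq:incl}
Y\times\pi\subset\pi\times Z\qquad\text{inside }\pi\times\sigma\times\pi.
\end{equation}

We deduce that $Z=\sigma\times\pi$. Realize the triple product by functions with values in $\pi\otimes\sigma\otimes\pi$. Choose a linear form $\ell$ on $\pi$ such that the map
\[
t:Y\to\sigma,\qquad t(y)=(\ell\otimes1)\,y(1),
\]
is nonzero. Its image is invariant, and hence dense in $\sigma$.

Let $H$ be the general linear group of the last two blocks. Restricting functions to $H$, applying $\ell$ to the first tensor factor, and removing a modulus character defines a map $\pi\times\sigma\times\pi\to\sigma\times\pi$. It sends $\pi\times Z$ into $Z$. By~\eqref{eq:incl}, it also sends $Y\times\pi$ into $Z$.

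Let $P$ be the parabolic subgroup defining $Y\times\pi$, and let $U$ be the unipotent radical of its opposite. For $\phi\in C_c^\infty(U)$, $y\in Y$, and $w\in\pi$, there is an element of $Y\times\pi$ supported in $PU$ whose value at $g\in U$ is $\phi(g)\,y\otimes w$. We have $H\cap PU=(H\cap P)(H\cap U)$, since both sides are defined in $H$ by invertibility of the last diagonal block. The image of this element in $Z$ is therefore the section supported in the open cell whose value at $g\in H\cap U$ is $\phi(g)\,t(y)\otimes w$.

Since $t(Y)$ is dense and $Z$ is closed, $Z$ contains every smooth section with compact support in the open cell. The translates of that cell cover the Grassmannian, so a partition of unity gives $Z=\sigma\times\pi$.

This proves the first assertion, and with it the uniqueness of the irreducible subrepresentation. The assertion about quotients follows by taking contragredients.
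\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
Conditions (b) and (c) are equivalent by Lemma~\ref{lem:pair}. Condition (a) implies (b) because induction is exact and $R$ is commutative.

Assume (b) with $r\ge2$, and write $\pi_j=F_{I_j}$. By induction on $r$, the product $\sigma=\pi_2\times\cdots\times\pi_r$ is irreducible. The operator $\mathcal J_{\sigma,\pi_1}(\zeta)$ is the composite of the operators induced from the $\mathcal J_{\pi_j,\pi_1}(\zeta)$ for $j\ge2$. Each $\rho_{\pi_j,\pi_1}$ is a nonzero map between irreducible representations, and hence an isomorphism. The composite of these leading coefficients is therefore an isomorphism, and it equals $\rho_{\sigma,\pi_1}$. By Proposition~\ref{prop:socle}, every nonzero subrepresentation of $\pi_1\times\sigma$ is the whole space.
\end{proof}

\section{Special cases and consequences}\label{sec:special}

A representation $F_I$ is one-dimensional exactly when $I$ consists of consecutive positions on each line. For $D=\R$, the following is the case of line bundles treated in~\cite{HL,Go}.

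\begin{cor}[Line bundles]
Let $D=\R$ or $\HH$, and let $I,J$ be intervals in the same coset. If one contains the other, then $F_I\times F_J$ is irreducible. Otherwise assume $\min I<\min J$, and put $p=|I\setminus J|$ and $q=|J\setminus I|$. Let $\kappa=1$ if $D=\R$ and the lower signs differ, and let $\kappa=0$ otherwise. Then the submodules of $F_I\times F_J$ form a chain, and the number of composition factors is
\[
1+\#\{\,j:0\le j<\min(p,q),\ j\equiv p+\kappa \bmod 2\,\}.
\]
\end{cor}

\begin{proof}
In the first case at most one color occurs. In the second, $p$ black points are followed by $q$ white points, so a cup diagram satisfying (i) consists of $j\le\min(p,q)$ concentric cups. Condition (ii) holds if and only if $j=\min(p,q)$ or $p-j+\kappa$ is even. For an allowed $j<\min(p,q)$, switch the arcs through the last black ray and the first white ray. This moves up to the next allowed value of $j$.
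\end{proof}

\begin{cor}[Intertwining operators]
For any two degenerate principal series $X,X'$ of $G$ induced from maximal parabolic subgroups, $\dim\Hom_G(X,X')\le1$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:socle}, $X$ has an irreducible head $L$. The image of a nonzero map $X\to X'$ also has head $L$. Since $[X':L]\le1$, this image is the smallest submodule $Z\subset X'$ in which $L$ occurs. Composition with $Z\to L$ embeds $\Hom_G(X,X')$ in $\Hom_G(X,L)=\C$.
\end{proof}

Finally we describe the composition factors themselves. Those with $c=0$ are the finite-dimensional representations.

\begin{cor}[Realization and $K$-types of the factors]
Let $L$ be a two-column module with $c\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L$ is the unique irreducible submodule of the product $X^\circ(L)=F_B\times F_A$ of~\eqref{eq:Xcirc}. Thus it is the image of $\rho_{F_A,F_B}$.
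\item The recursion
\[
[L]=[X^\circ(L)]-\sum_{M\in\mathcal M(X^\circ(L)),\ L_M\not\cong L}[L_M]
\]
terminates. It expresses $[L]$ as an integer combination of twofold products and finite-dimensional representations.
\end{enumerate}
\end{cor}

\begin{proof}
(a) In $X^\circ(L)$, the earlier end of each arc of $M(L)$ is white or is $-\infty$. Consider a switch of $M(L)$ on $p<u<v<q$. If $M(L)$ contains $\{u,v\}$, then $u$ is white. If it contains $\{v,q\}$, then $v$ is white, and admissibility of the other matching forces $u$ to be black. In both cases $M(L)$ is the smaller matching. By Theorem~\ref{thm:lattice}, $L$ is a submodule, and Proposition~\ref{prop:socle} gives the rest.

(b) Let $L'$ be another factor of $X^\circ(L)$. Each of its cups has one end in $B\setminus A$, so it has at most as many cups as $L$. If it has equally many, then all its rays lie in $A$, and it has the same seed as $L$. Its tableau must then differ from that of $L$, so the sum of the larger ends of its cups is strictly greater. There are finitely many diagrams with a given infinitesimal character, so the recursion terminates.
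\end{proof}

By Frobenius reciprocity, the $K$-types of a twofold product are given by restriction of finite-dimensional representations and by branching from $K$ to a block diagonal subgroup. Part (b) therefore computes the $K$-type multiplicities of each irreducible factor from the branching multiplicities studied in~\cite{CEFW}.

\end{document}
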